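\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb R}
\newcommand{\Id}{\operatorname{Id}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\title{Beltrami problem in dimension two:\\
singular normal forms from Newton's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Metrics $g$ and $\bar g$ on one manifold are \emph{geodesically equivalent} when every geodesic of $g$ is, up to parametrisation, a geodesic of $\bar g$. The problem of describing such pairs locally goes back to E.~Beltrami \cite{beltrami}. At generic points it was settled for Riemannian metrics by U.~Dini \cite{dini} and T.~Levi-Civita \cite{lc}, and for indefinite metrics in \cite{bmp} (dimension two) and \cite{bm} (any dimension). Singular points of Riemannian surfaces were described by V.~Kolokoltsov \cite{kol} and by A.~Bolsinov, V.~Matveev and A.~Fomenko \cite{bmf}. Regular collisions of eigenvalues were studied by means of Nijenhuis geometry in \cite{nij3,nij5}.

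In 2026, D.~Akpan and A.~Bolsinov \cite{AB} found the normal forms at singular points of real analytic pseudo-Riemannian surfaces. The papers \cite{A1,A2} take this classification as their starting point, and we know of no second proof of it. Here we give a short proof of all three theorems of \cite{AB}, keeping their numbers and the labels of the normal forms.

One correction is necessary. The series (B2), (B4) and (C2) of \cite{AB} are built from the function $y^k/(1+y^{k-1})$. For odd $k$ one must also allow $y^k/(1-y^{k-1})$, otherwise the list is incomplete (Remark~\ref{rem:sign}). We prove the classification with these cases included.

As in \cite{AB}, we work with quadratic integrals. The following result translates the answer back to pairs of metrics and plays no role in the proofs.

\medskip
\noindent\textbf{Fact} (\cite{mt}, see also \cite[Corollary 1]{bmp})\textbf{.} In dimension two, a non-degenerate quadratic form $F=\sum F^{ij}p_ip_j$ is an integral of the geodesic flow of $g$ exactly when the metric $\bar g=(\det g\,\det F)^{-2}\,gFg$ is geodesically equivalent to $g$.
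\medskip

The main difficulty is that the normal forms contain square roots and denominators which vanish at the singular point. So the question is:
\begin{center}
\emph{Why are these formulas analytic, and why do they give every analytic solution?}
\end{center}
In \cite{AB}, the conformal factor of $g$ is found from a second order PDE which degenerates on the singular line and may change type there. This PDE is transformed into the wave equation off the line, and its hyperbolic and elliptic regions are discussed in turn. The solution is carried across the line by the Cauchy--Kovalevskaya theorem, and $F$ is then recovered by a further computation.

Our key step replaces all of this by one identity (Proposition~\ref{prop:newton}). The characteristics obey an equation $\dot y=\pm\sqrt{c(y)}$, which is two-valued and may be non-analytic or non-real. They also obey Newton's equation $\ddot y=\frac12c'(y)$, which has none of these defects. We transport a single function by the flow of Newton's equation. Its odd part in the velocity gives the metric, its even part gives the unknown coefficient of $F$, and both are real analytic by construction. We also dispense with two results quoted in the proof in \cite{AB}: the classification at generic points and the normal form theorem for vector fields on a line. The only tools are the implicit function theorem and the analytic dependence of solutions of an ODE on initial data.

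Several ingredients are not ours. The equations in light-like coordinates go back to G.~Darboux \cite[\S\S592--594]{darboux}. That the eigenvalues are constant along characteristics is the classical content of Dini's normal form. Passing from the energy relation to Newton's equation is the usual way to cross a turning point in mechanics. Sections~\ref{sec:adm} and~\ref{sec:pre} follow the plan of \cite{AB} with shorter arguments. The flow $\rho$, the parameters $h,H$ and the substitution $x=t^2/4$ are also taken from \cite{AB}.

Two conventions hold throughout:
\begin{itemize}
\item metrics, integrals and coordinate changes are real analytic, and $g$ has signature $(+,-)$;
\item everything is considered near one point $\mathsf p$, which is the origin of every coordinate system.
\end{itemize}

\section{Admissible singularities}\label{sec:adm}

Let $E=\frac12\sum g^{ij}p_ip_j$ be the Hamiltonian of the geodesic flow, and let $F$ be a quadratic integral which is \emph{non-trivial}, that is, not a constant multiple of $E$. Put
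\[
L=\adj(g)\adj(F),\qquad D=(\tr L)^2-4\det L,
\]
so that $L=\det g\cdot\det F\cdot g^{-1}F^{-1}$ wherever $F$ is invertible. At each point the operator $L$ has one of four algebraic types: two real eigenvalues, two non-real eigenvalues, a Jordan block, or scalar. The point $\mathsf p$ is \emph{generic} if the type is constant near $\mathsf p$, and \emph{singular} otherwise.

\begin{Theorem}\label{thm1}
Let $F$ be a non-trivial quadratic integral of the geodesic flow of $g$.
\begin{itemize}
\item Suppose that $D\not\equiv0$, and let $P$ be the lowest homogeneous term of $D$ at $\mathsf p$.
\begin{itemize}
\item[\rm(i)] $P=\mathrm{const}\cdot\ell_1^m\ell_2^s$ for independent real linear forms $\ell_1,\ell_2$ and integers $0\le m\le s$.
\item[\rm(ii)] Either $m\le1$ or $m=s=2$. In suitable coordinates $P=\pm x^my^s$ (if $s=0$, after rescaling $F$).
\item[\rm(iii)] For $m=s=0$, the point $\mathsf p$ is generic.
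\item[\rm(iv)] For $m=0<s$, the operator $L(\mathsf p)$ is a Jordan block.
\item[\rm(v)] For $m>0$, the operator $L(\mathsf p)$ is scalar.
\end{itemize}
\item Suppose that $D\equiv0$. If $L(\mathsf p)$ is not scalar, then $\mathsf p$ is generic. If $L(\mathsf p)$ is scalar, then some entry of $L-\frac12\tr L\cdot\Id$ has non-zero differential at $\mathsf p$.
\end{itemize}
\end{Theorem}

\begin{proof}
Take first integrals of the two light-like direction fields as coordinates. Then
\begin{equation}\label{eq:gF}
g=2\lambda\,\dd x\,\dd y,\qquad E=\frac{p_xp_y}{\lambda},\qquad F=a\,p_x^2+c\,p_y^2-\frac{2\tau}{\lambda}\,p_xp_y
\end{equation}
for some functions $a,c,\tau,\lambda$ with $\lambda(0,0)\ne0$. Along the geodesic flow,
\[
\lambda\dot F=a_yp_x^3+c_xp_y^3+2E\Bigl[\bigl(a\lambda_x+\tfrac12a_x\lambda-\tau_y\bigr)p_x+\bigl(c\lambda_y+\tfrac12c_y\lambda-\tau_x\bigr)p_y\Bigr].
\]
Hence $F$ is an integral if and only if $a=a(x)$, $c=c(y)$ and
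\begin{equation}\label{eq:sys}
\tau_y=a\lambda_x+\tfrac12a'\lambda,\qquad \tau_x=c\lambda_y+\tfrac12c'\lambda .
\end{equation}
Moreover,
\begin{equation}\label{eq:L}
L=-\begin{bmatrix}\tau&a\lambda\\ c\lambda&\tau\end{bmatrix},\qquad D=4\lambda^2a(x)c(y).
\end{equation}
Let $m$ and $s$ be the orders of vanishing of $a$ and $c$ at $0$, and name the coordinates so that $m\le s\le\infty$. Here $m$ is finite, because $a\equiv c\equiv0$ would make $\tau$ constant and $F$ trivial.

Suppose that $m\ge2$. On the line $y=0$, the identity $\tau_{yx}=\tau_{xy}$ reads
\[
a\lambda_{xx}+\tfrac32a'\lambda_x+\tfrac12a''\lambda=\tfrac12c''(0)\lambda .
\]
The left side has order exactly $m-2$ in $x$, so it is not identically zero. Thus $c''(0)\ne0$, which forces $m=s=2$. Putting $x=0$, we conclude:
\begin{equation}\label{eq:22}
\text{if } m\ge2,\quad\text{then}\quad m=s=2\ \text{ and }\ a''(0)=c''(0).
\end{equation}

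If $s<\infty$, then $P=\mathrm{const}\cdot x^my^s$ by \eqref{eq:L}, and rescaling $y$ (or $F$, if $s=0$) makes the constant $\pm1$. Items (i)--(v) now follow from \eqref{eq:L} and \eqref{eq:22}. If $s=\infty$, that is, $D\equiv0$, then $m\le1$ by \eqref{eq:22}. For $m=0$, the operator $L$ is a Jordan block everywhere near $\mathsf p$. For $m=1$, it is scalar at $\mathsf p$ and $\dd(a\lambda)\ne0$ there.
\end{proof}

\section{Pre-normal forms of $F$}\label{sec:pre}

Separate changes of $x$ and $y$ preserve the shape of \eqref{eq:gF}, and $\dd x^2/a$, $\dd y^2/c$ transform under them as quadratic differentials. The next lemma is a real version of the classical normal form of such differentials \cite[\S6]{strebel}. We include a proof by the standard implicit function argument.

\begin{Lemma}\label{lem:1d}
Let $c=y^s\widehat c(y)$ with $\widehat c(0)>0$, and let $\omega$ be the coefficient of $y^{-1}$ in $y^{-s/2}\,\widehat c(y)^{-1/2}$. In particular, $\omega=0$ if $s$ is odd or zero, and $\omega=\widehat c(0)^{-1/2}$ if $s=2$. Then a change of $y$ brings $c$ to the form
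\[
\frac{y^2}{\omega^2}\quad\text{if } s=2,\qquad\qquad \frac{y^s}{(1+\omega y^{s/2-1})^2}\quad\text{if } s\ne2 .
\]
\end{Lemma}

\begin{proof}
Put $\nu=1-s/2$ and $\widehat c^{\,-1/2}=\sum A_jy^j$. For $y>0$, termwise integration gives
\[
\frac{\dd y}{\sqrt c}=\dd\bigl(y^\nu B(y)+\omega\log y\bigr),\qquad B(y)=\sum_{j\ne-\nu}\frac{A_jy^j}{j+\nu},
\]
with $B$ analytic at $0$. If $s=2$, the coordinate $u=ye^{B/\omega}$ satisfies $\dd y/\sqrt c=\omega\,\dd u/u$, as required. If $s\ne2$, we look for $u=ye^{\varphi(y)}$ with $u^\nu/\nu+\omega\log u=y^\nu B+\omega\log y$, that is,
\[
e^{\nu\varphi}+\nu\omega y^{-\nu}\varphi=\nu B(y).
\]
The function $\omega y^{-\nu}$ is analytic and vanishes at $0$, and $\nu B(0)=A_0>0$. So the implicit function theorem provides an analytic $\varphi$, and $\dd y/\sqrt c=(u^{-s/2}+\omega u^{-1})\,\dd u$. In both cases the squared identity extends to $y<0$ by analyticity.
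\end{proof}

The following table lists the functions $f=\sqrt c$ that will occur, together with the solutions of
\begin{equation}\label{eq:rho}
\rho_t=f(\rho),\qquad\rho(0,y)=y,
\end{equation}
and the labels of the resulting normal forms.
\begin{center}
\small
\renewcommand{\arraystretch}{1.9}
\begin{tabular}{c|c|c|c|c|c}
$s$&$f(y)$&$\rho(t,y)$&$a=1$&$a=-1$, $s$ even&$a=x$\\ \hline
$1$&$\sqrt y$&$\bigl(\sqrt y+\frac t2\bigr)^2$&(B1.1)&---&(C1.1)\\
$2$&$y$&$ye^t$&(B1.2)&(B3.1)&(C1.2)\\
$s>2$&$\frac{2}{2-s}\,y^{s/2}$&$y\bigl(1+ty^{\frac{s-2}2}\bigr)^{\frac2{2-s}}$&(B1.3)&(B3.2)&(C1.3)\\
$2k\ge4$&$\dfrac{y^k}{1+\sigma y^{k-1}}$&defined by \eqref{eq:rho}&(B2)&(B4)&(C2)
\end{tabular}
\end{center}
Here $\sigma=1$ for even $k$, and $\sigma=\pm1$ for odd $k$. For odd $s$ we fix either value of $\sqrt y$, real or imaginary, and continue the root along the trajectory, so that $f(\rho)$ always means $\rho_t$.

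\begin{Proposition}\label{prop:pre}
Let $\mathsf p$ be singular. After rescaling $F$ and changing the light-like coordinates, one of the following holds:
\begin{itemize}
\item $L(\mathsf p)$ is a Jordan block, and $(a,c)$ is $(1,f^2)$, or $(-1,f^2)$ with $s$ even;
\item $L(\mathsf p)$ is scalar, and $(a,c)$ is $(x,f^2)$, $(x^2,y^2)$ or $(x,0)$.
\end{itemize}
Here $f$ is one of the functions in the table.
\end{Proposition}

\begin{proof}
By Section~\ref{sec:adm}, we have $m=0<s<\infty$, or $m=1$, or $m=s=2$. Reflecting a coordinate changes the sign of the corresponding leading coefficient when its order is odd, and $F\mapsto-F$ changes the signs of both $a$ and $c$. So we may assume that the leading coefficient of $c$ is positive (or $c\equiv0$), and that the same holds for $a$ unless $m=0$ and $s$ is even. For $m=s=2$ this uses \eqref{eq:22}.

Multiplying $F$ by $\kappa>0$ divides the number $\omega$ of $c$ by $\sqrt\kappa$, so we may assume $\omega\in\{0,\pm1\}$. For $s=2$ this means $\omega=1$, and if also $m=2$, then $a$ has $\omega=1$ as well, by \eqref{eq:22}. Now apply Lemma~\ref{lem:1d} to $\pm a$ and, unless $c\equiv0$, to $c$. If $s>2$ and $\omega=0$, a dilation of $y$ produces the constant in the third row. If $s=2k\ge4$ and $\omega\ne0$, we obtain the fourth row with $\sigma=\omega$. For even $k$, the reflection $y\mapsto-y$ reverses $\sigma$.
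\end{proof}

\begin{Remark}\label{rem:sign}
For odd $k$, the sign $\sigma$ cannot be removed. Suppose that a coordinate change and a rescaling $F\mapsto\kappa F$ take a pair from the fourth row to another pair from Proposition~\ref{prop:pre}. The light-like foliations and the orders $m<s$ are preserved. Hence the new second coordinate is a function $v(y)$, and the new coefficient $\widetilde f^{\,2}$ satisfies $\widetilde f(v)^2=\kappa f(y)^2v'(y)^2$. Thus $\kappa>0$ and
\[
\frac{\dd v}{\widetilde f(v)}=\gamma\,\frac{\dd y}{f(y)}=\gamma\Bigl(\frac1{y^k}+\frac\sigma y\Bigr)\dd y,\qquad\gamma=\pm\kappa^{-1/2}.
\]
Comparing residues, we see that $\widetilde f$ is in the fourth row and $\widetilde\sigma=\gamma\sigma$. Comparing leading terms, we get $\gamma=v'(0)^{1-k}$, which is positive for odd $k$. So $\widetilde\sigma=\sigma$. Pairs with $\sigma=-1$ exist by Theorems~\ref{thm2} and~\ref{thm3} below, and they are missing from the list in \cite{AB}.
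\end{Remark}

\section{Normal forms}

It remains to solve \eqref{eq:sys}. We begin with $a=1$ and write $t$ for the first coordinate:
\begin{equation}\label{eq:sys1}
\tau_y=\lambda_t,\qquad\tau_t=c\lambda_y+\tfrac12c'\lambda .
\end{equation}
Here $c\not\equiv0$ is any real analytic function with $c(0)=0$, of any sign, and for the moment $\lambda$ may vanish. Let $\eta(t,y,w)$ be the solution of Newton's equation
\begin{equation}\label{eq:newton}
\eta_{tt}=\tfrac12c'(\eta),\qquad\eta|_{t=0}=y,\qquad\eta_t|_{t=0}=w .
\end{equation}
It is real analytic near the origin of $\R^3$, so it is also defined for small complex arguments.

\begin{Proposition}\label{prop:newton}
For any real analytic $H(y)$ and $h(y)$, system \eqref{eq:sys1} has exactly one real analytic solution with $\tau(0,y)=H(y)$ and $\lambda(0,y)=h(y)$. For small complex $t,y,w$, it satisfies
\begin{equation}\label{eq:key}
\tau(t,y)+w\,\lambda(t,y)=H(\eta)+\eta_t\,h(\eta)\qquad\text{whenever } w^2=c(y).
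\end{equation}
\end{Proposition}

\begin{proof}
The system expresses derivatives in $t$ through derivatives in $y$. So the initial values determine the Taylor series, which gives uniqueness.

Denote the right side of \eqref{eq:key} by $Z(t,y,w)$. Separate the even and odd powers of $w$, writing $Z=Z_0(t,y,w^2)+wZ_1(t,y,w^2)$, and set
\[
\tau=Z_0\bigl(t,y,c(y)\bigr),\qquad\lambda=Z_1\bigl(t,y,c(y)\bigr).
\]
These functions are real analytic, and they have the required initial values because $Z|_{t=0}=H+wh$. The difference $Z-(\tau+w\lambda)$ is divisible by $w^2-c(y)$, which gives \eqref{eq:key}.

The function $Z$ is the pull-back of $H+wh$ by the time $t$ flow of $\xi=w\,\partial_y+\frac12c'(y)\,\partial_w$. So $\partial_t-\xi$ annihilates $Z$. It also annihilates the energy $w^2-c(y)$. Therefore, wherever $w^2=c(y)$,
\[
0=(\partial_t-\xi)(\tau+w\lambda)=\bigl(\tau_t-c\lambda_y-\tfrac12c'\lambda\bigr)+w\bigl(\lambda_t-\tau_y\bigr).
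\]
For small $y\ne0$ this holds for two different values of $w$, so both brackets vanish identically.
\end{proof}

If $c=f^2$ and $\rho$ solves \eqref{eq:rho}, then $\rho_{tt}=\frac12c'(\rho)$. Thus $\eta=\rho(\pm t,y)$ is the solution of \eqref{eq:newton} with $w=\pm f(y)$, and \eqref{eq:key} becomes
\begin{equation}\label{eq:pm}
\tau(t,y)\pm f(y)\lambda(t,y)=(H\pm fh)\bigl(\rho(\pm t,y)\bigr).
\end{equation}
All eleven series in the table are read off from this formula.

\begin{Theorem}\label{thm2}
Let $F$ be a non-trivial quadratic integral of the geodesic flow of $g$, and let $\mathsf p$ be a singular point at which $L$ is a Jordan block. Up to rescaling $F$, in suitable coordinates the pair $(g,F)$ has one of the following forms, with $f$ and $\rho$ from the table.
\begin{itemize}
\item {\rm(B1.1), (B1.2), (B1.3), (B2):}
\[
g=\frac{U-V}{f(y)}\,\dd x\,\dd y,\qquad F=p_x^2+f(y)^2p_y^2-2f(y)\,\frac{U+V}{U-V}\,p_xp_y,
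\]
where $U=(H+fh)(\rho(x,y))$ and $V=(H-fh)(\rho(-x,y))$. In case {\rm(B1.1)}, equivalently, $U=X(\frac x2+\sqrt y)$ and $V=X(\frac x2-\sqrt y)$ with $X$ analytic and $X'(0)\ne0$.
\item {\rm(B3.1), (B3.2), (B4):}
\[
g=\frac{2\operatorname{Im}W}{f(y)}\,\dd x\,\dd y,\qquad F=-p_x^2+f(y)^2p_y^2+2f(y)\,\frac{\operatorname{Re}W}{\operatorname{Im}W}\,p_xp_y,
\]
where $s$ is even and $W=(H+\ii fh)(\rho(\ii x,y))$.
\end{itemize}
Here $h$ and $H$ are real analytic and $h(0)\ne0$. For $g=2\lambda\,\dd x\,\dd y$, they are the initial data $\lambda(0,y)=h(y)$ and $\lambda_x(0,y)=H'(y)$. Conversely, for all such $h,H$ the formulas extend analytically across $y=0$ and define a pair with a singular point of this kind.
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:pre}, we have $a=\pm1$ and $c=f^2$. If $a=1$, then \eqref{eq:sys} is \eqref{eq:sys1} with $t=x$, and \eqref{eq:pm} says that $\tau+f\lambda=U$ and $\tau-f\lambda=V$. For $s=1$, put $X(r)=H(r^2)+rh(r^2)$. This is an arbitrary analytic function, and $X'(0)=h(0)$.

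If $a=-1$, then \eqref{eq:sys} says that $(-\tau,\lambda)$ solves \eqref{eq:sys1} with $(\ii f)^2$ in place of $c$. The flow of $\ii f$ is $\rho(\ii t,y)$, so \eqref{eq:pm} gives $-\tau+\ii f\lambda=W$.

Substitution into \eqref{eq:gF} yields the stated forms. The converse is the existence part of Proposition~\ref{prop:newton}, since $g$ is non-degenerate at $\mathsf p$ exactly when $h(0)\ne0$.
\end{proof}

\begin{Theorem}\label{thm3}
Let $F$ be a non-trivial quadratic integral of the geodesic flow of $g$, and let $\mathsf p$ be a singular point at which $L$ is scalar. Up to rescaling $F$, in suitable coordinates the pair $(g,F)$ has one of the following forms.
\begin{itemize}
\item {\rm(C1.1), (C1.2), (C1.3), (C2):} with $f$ and $\rho$ from the table,
\[
g=\frac{U-V}{\sqrt x\,f(y)}\,\dd x\,\dd y,\qquad F=xp_x^2+f(y)^2p_y^2-2\sqrt x\,f(y)\,\frac{U+V}{U-V}\,p_xp_y,
\]
where $U=H(\rho(2\sqrt x,y))$, $V=H(\rho(-2\sqrt x,y))$ and $H'(0)\ne0$. In case {\rm(C1.1)}, equivalently, $U=X(\sqrt x+\sqrt y)$ and $V=X(\sqrt x-\sqrt y)$ with $X$ even and $X''(0)\ne0$.
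\item {\rm(C3):} \ $g=h(xy)\,\dd x\,\dd y$, \ $F=(xp_x-yp_y)^2+C\,\dfrac{p_xp_y}{h(xy)}$, \ where $h(0)\ne0$.
\item {\rm(C4):} \ $g=2\,\dd x\,\dd y$, \ $F=yp_y^2-(x+C)\,p_xp_y$.
\end{itemize}
Here $H,X,h$ are real analytic and $C\in\R$. Conversely, each of these formulas extends analytically to a neighbourhood of the origin and defines a pair with a singular point of this kind.
\end{Theorem}

\begin{proof}
Proposition~\ref{prop:pre} leaves three cases. In each we find exactly the analytic solutions of \eqref{eq:sys} with $\lambda(0,0)\ne0$, so the converse is proved at the same time.

\emph{Case $(a,c)=(x,f^2)$.} The substitution
\[
\widetilde\tau(t,y)=\tau\bigl(\tfrac{t^2}4,y\bigr),\qquad\widetilde\lambda(t,y)=\tfrac t2\,\lambda\bigl(\tfrac{t^2}4,y\bigr)
\]
is a bijection from analytic pairs $(\tau,\lambda)$ to analytic pairs with $\widetilde\tau$ even and $\widetilde\lambda$ odd in $t$. It turns \eqref{eq:sys} into \eqref{eq:sys1}, because $\widetilde\lambda_t=x\lambda_x+\frac12\lambda$ and $\widetilde\tau_t=\frac t2\tau_x$. If $(\widetilde\tau,\widetilde\lambda)$ is any solution of \eqref{eq:sys1}, with initial values $(H,h)$, then $(\widetilde\tau(-t,y),-\widetilde\lambda(-t,y))$ is the solution with initial values $(H,-h)$. By uniqueness, the parity condition therefore means $h\equiv0$. Now \eqref{eq:pm} reads
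\[
\tau\pm\sqrt x\,f(y)\,\lambda=H\bigl(\rho(\pm2\sqrt x,y)\bigr),
\]
which is the stated form. The first equation in \eqref{eq:sys} gives $\lambda(0,0)=2H'(0)$. For $s=1$, put $X(r)=H(r^2)$.

\emph{Case $(a,c)=(x^2,y^2)$.} With $\mu=xy\lambda$, system \eqref{eq:sys} becomes
\[
y\tau_y=x\mu_x,\qquad x\tau_x=y\mu_y .
\]
The sum of these equations is $(x\partial_x+y\partial_y)(\tau-\mu)=0$, which says that the power series $\tau-\mu$ is constant. What remains is $x\mu_x=y\mu_y$, which says that $\mu$ contains only powers of $xy$. Thus $2\lambda=h(xy)$ and $\tau=xy\lambda+\mathrm{const}$. This is (C3).

\emph{Case $(a,c)=(x,0)$.} Now \eqref{eq:sys} says that $\tau=H(y)$ and $(x\partial_x+\frac12)\lambda=H'(y)$. The operator $x\partial_x+\frac12$ multiplies $x^j$ by $j+\frac12\ne0$, so $\lambda=2H'(y)$. Taking $2H(y)-2H(0)$ as the new $y$, we get $\lambda=1$ and $2\tau=y+C$. Interchanging $x$ and $y$ gives (C4).
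\end{proof}

\section{Examples}

Formula \eqref{eq:key} produces examples without extracting roots: one expands its right side and replaces $w^2$ by $c(y)$. For $c=y$, Newton's equation describes free fall, $\eta=y+wt+t^2/4$.

\begin{itemize}
\item (B1.1). Take $a=1$, $c=y$, $H=y^2$, $h=1$. Then $Z=(y+wx+\frac{x^2}4)^2+w+\frac x2$, so
\[
\lambda=1+2xy+\tfrac12x^3,\qquad\tau=\tfrac12x+x^2y+\bigl(y+\tfrac14x^2\bigr)^2 .
\]
The same polynomials serve for $y>0$, where the eigenvalues of $L$ are real, and for $y<0$, where they are not.

\item (C1.1). Take $a=x$, $c=y$, $H=y+y^2$. Expanding $H(\eta)$ and putting $t^2=4x$ gives
\[
\lambda=2+4(x+y),\qquad\tau=x+y+(x+y)^2+4xy .
\]

\item (B2) with $k=3$, $\sigma=-1$. Take $a=1$, $c=y^6+y^8$, $H=0$, $h=1$. Proposition~\ref{prop:newton} gives an analytic pair with
\[
\lambda=1+\tfrac14c''(y)\,x^2+O(x^4),\qquad\tau=\tfrac12c'(y)\,x+O(x^3).
\]
Since $y^{-3}(1+y^2)^{-1/2}=y^{-3}-\frac12y^{-1}+\dots$, we have $\omega<0$. By Remark~\ref{rem:sign}, this pair is equivalent to none of the forms listed in \cite{AB}.
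\end{itemize}

\section{Summary}

In the notation \eqref{eq:gF}, a real analytic pair $(g,F)$ near a singular point is given by one of the following lines, up to a coordinate change and a rescaling of $F$. The functions $f$ and $\rho$ are those of the table in Section~\ref{sec:pre}, and the only condition on $h$ and $H$ is $\lambda(0,0)\ne0$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|c|l|l}
$L(\mathsf p)$&$(a,c)$&solution of \eqref{eq:sys}&series\\ \hline
Jordan block&$(1,f^2)$&$\tau\pm f\lambda=(H\pm fh)(\rho(\pm x,y))$&B1, B2\\
Jordan block&$(-1,f^2)$, $s$ even&$-\tau+\ii f\lambda=(H+\ii fh)(\rho(\ii x,y))$&B3, B4\\
scalar&$(x,f^2)$&$\tau\pm\sqrt x\,f\lambda=H(\rho(\pm2\sqrt x,y))$&C1, C2\\
scalar&$(x^2,y^2)$&$2\lambda=h(xy)$, \ $\tau=xy\lambda+\mathrm{const}$&C3\\
scalar&$(0,y)$&$\lambda=1$, \ $2\tau=x+C$&C4
\end{tabular}
\end{center}
The first three lines are instances of \eqref{eq:key}. For non-degenerate $F$, the formula $\bar g=(\det g\,\det F)^{-2}gFg$ turns this list into the list of geodesically equivalent pairs.

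\end{document}
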